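\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,paralist}
\newcommand{\val}{\operatorname{val}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Limit-Average and Parity Objectives Reduce to Reachability\\
in Concurrent Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-player zero-sum concurrent stochastic games with finitely many
states, and the \emph{threshold problem}, which asks how the exact value of a
state compares with a given rational number. In turn-based games, limit-average
and parity objectives reduce to reachability objectives in polynomial time. The
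reductions stop the play with a small probability in every round. In concurrent
games this probability must be doubly exponentially small, and chance moves of
polynomial size cannot produce it. Whether a polynomial-time reduction exists
for concurrent games has remained open.

We show that it does. Our results are: (i)~a variant of the Purgatory Duel of
Chatterjee, Hansen and Ibsen-Jensen, with $O(\log n)$ states, acts as a coin of
bias $2^{-n}$ on any game that is played for small enough stakes; (ii)~every
limit-average or parity game can be turned, in polynomial time, into a
reachability game with the same values, up to a known affine map and a doubly
exponentially small error; and (iii)~the exact threshold problems for
reachability, safety, parity and limit-average objectives are equivalent under
polynomial-time many-one reductions, for all of the comparisons
$<,\le,=,\ge,>$.
\end{abstract}

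\section{Introduction}

\noindent{\bf Concurrent stochastic games.}
In a concurrent stochastic game, two players move a pebble among finitely many
states. In each round they pick actions at the same time, and the pair of
actions determines the distribution of the next state. The model is due to
Shapley~\cite{Sha53}. A game is \emph{turn-based} if in every state at most one
player has a choice.

\head{Objectives.}
The simplest objective is \emph{reachability}: player~1 wants the pebble to
visit a target. Its dual is \emph{safety}. Both are special cases of the
recursive games of Everett~\cite{Eve57}. Two more general objectives are central
in game theory and in verification. The \emph{limit-average} objective of
Gillette~\cite{Gil57} pays the long-run average of the rewards, and
\emph{parity} objectives are the normal form of $\omega$-regular
specifications. In concurrent games they behave very differently from
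reachability. Stationary strategies suffice for near-optimal play in
reachability games~\cite{Eve57}, whereas limit-average and parity games may
require infinite memory~\cite{BF68,dAH00}.

\head{The threshold problem.}
The basic decision problem is to compare the value of a state with a rational
number. Values are algebraic numbers whose degree can be
exponential~\cite{HKLMT11}, and an approximation to polynomially many bits does
not decide the comparison. The best known bounds are due to Asadi and
Chatterjee~\cite{AC26}. For reachability and for limit-average objectives, the
problem is PosSLP-hard and lies in
$\exists\R\cap\text{co-}\exists\R$. These bounds do not match, and they do not
tell us whether the two objectives are equally hard.

\head{The obstacle to a reduction.}
For turn-based games the reduction to reachability has two steps. First, the
objective is replaced by a discounted one, in which the play stops with an
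exponentially small probability $\lambda$ in every round. Second, a chain of
fair coins implements the probability $\lambda$. For concurrent games the first
step works only if $\lambda$ is \emph{doubly} exponentially small, since a
player may need doubly exponentially many rounds to approach the
value~\cite{HKM09,HIM11}. Then the second step fails. In a Markov chain with $N$
states and no positive transition probability below $p$, every positive
reachability probability is at least $p^N$.

\head{Previous results and our contributions.}
We first recall the known reductions between objectives and then state ours.

\noindent{\em Previous results.}
Andersson and Miltersen~\cite{AM09}, building on~\cite{Con92,ZP96}, proved that
turn-based stochastic games with reachability, discounted and limit-average
objectives are polynomial-time equivalent. Turn-based stochastic parity games
reduce to them~\cite{CH08,BKZ25}. Concurrent parity games can be solved with the
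help of reachability games, but that method enumerates exponentially many sets
of actions~\cite{CdAH06}. Concurrent limit-average and parity values can be
approximated by discounted values with doubly exponentially small stopping
probabilities~\cite{HKLMT11,OB21,ACSS24}. Written out as reachability games,
these discounted games have exponential size. To our knowledge, no
polynomial-time reduction to reachability was known for either objective.

\noindent{\em Our contributions.} We prove the following.
\begin{compactenum}
\item \emph{Simulation of discounting.} A discounted game whose stopping
probabilities are given in floating point, with exponents in binary, is
simulated by an ordinary reachability game of polynomial size
(Theorem~\ref{thm:sim}). In the added states each player has at most two
actions.
\item \emph{Values.} From a limit-average or parity game with values $V(s)$, and
an integer $k$ \emph{in binary}, we construct in polynomial time a reachability
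game with values $\frac12+\eta\cdot(V(s)\pm2^{-k})$, where $\eta$ is a known
power of two (Theorem~\ref{thm:values}).
\item \emph{Exact equivalence.} The threshold problems for reachability, safety,
parity and limit-average objectives are polynomial-time many-one equivalent,
whichever of $<,\le,=,\ge,>$ is used (Theorem~\ref{thm:main}). The same holds
for the discounted games of item~1 and for the limit values studied
in~\cite{ACSS24}. In particular, the threshold problem for reachability reduces
to its own complement, although the roles of the players are not symmetric.
\end{compactenum}
Thus the open gap in the complexity of the exact problem is the same gap for all
these objectives. Table~\ref{tab} compares the turn-based and concurrent cases.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Reduction to reachability from & Turn-based & Concurrent\\
\hline
Complement of reachability & \cite{Con92} & {\bf Theorem~\ref{thm:main}}\\
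Limit-average & \cite{AM09} & {\bf Theorem~\ref{thm:main}}\\
Parity & \cite{CH08,AM09,BKZ25} & {\bf Theorem~\ref{thm:main}}\\
\hline
\end{tabular}
\caption{Polynomial-time reductions for the exact problem. New results are in
bold.}\label{tab}
\end{table}

\head{Our main ideas.}
We let the players toss the coin that chance cannot toss. The tool is the
\emph{Purgatory Duel} of Chatterjee, Hansen and Ibsen-Jensen~\cite{CHI15}. In
\emph{Purgatory}~\cite{HKM09,HIM11}, one player tries to escape by guessing the
other's action several times in a row. The duel joins Purgatory to its mirror
image, and a fair coin decides who makes the next attempt. It is shown
in~\cite{CHI15} that symmetry fixes the value of the start state at $\frac12$,
that the advantage of being the escapee is doubly exponentially small, and that
\emph{both} players are therefore forced to use doubly exponentially small
probabilities. There this serves as a lower bound on the patience of strategies.

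We use it as a source of randomness. Under optimal play, one attempt ends the
duel with a doubly exponentially small probability, and otherwise the play
returns to the start. We insert one round of a given game $G$ before each
return. When the duel ends, we add the current reward of $G$ to its outcome,
multiplied by a tiny \emph{stake} $\eta$. The advantages of the two escapees
cancel by symmetry, so the duel itself favours neither player. The stake is so
small that the players hardly change their behaviour in the duel in order to
prolong or shorten $G$. What remains is $G$ with discounting.

\smallskip\noindent{\em Technical contribution.}
For the exact problem, the bias of the coin must be controlled up to a doubly
exponentially small relative error. We modify the states of Purgatory so that
they square the escapee's advantage exactly. This gives a closed formula for the
duel as a function of the value of returning, and lets us prescribe the bias. A
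maximum principle then shows that the values of the whole game stay in the
narrow range in which this formula is almost linear.

\smallskip\noindent{\em Related work.}
That the value of a matrix game responds to a small perturbation according to
the optimal strategies goes back to Mills~\cite{Mil56}. Repeated squaring and
computation at a tiny scale are familiar from hardness proofs for fixed-point
problems~\cite{EY10}. Our choice of discount factors in
Section~\ref{sec:limit} is known in substance
from~\cite{HKLMT11,OB21,ACSS24}; we prove it in the form that we need.
Approximating limit-average values is in TFNP~\cite{AC26}, and there are
quasi-polynomial algorithms for turn-based games~\cite{OAI26} and for
approximate fixed points of contractions~\cite{SF26}. These results do not
address the exact problem for concurrent games.

\section{Definitions}

\head{Game structures.}
A game structure has a finite set $S$ of states and, for each state $s$, finite
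action sets for players~1 and~2. For each pair $(a,b)$ of actions at $s$ it has
a rational distribution $\delta(s,a,b)$ on $S$. Rational numbers are written as
binary fractions. In a \emph{chance state} both players have one action. A state
is \emph{absorbing} if it cannot be left.

\head{The one-step operator.}
For $x\in\R^S$, let $A^s[x]$ be the matrix with entries
$\sum_{t}\delta(s,a,b)(t)\,x_t$. Let $F_s(x)$ be its value as a matrix game in
which the row player, player~1, maximizes. The map $F_s$ is monotone, and
\begin{equation}\label{eq:affine}
F_s(\alpha\mathbf 1+\beta x)=\alpha+\beta F_s(x)\qquad
\text{for }\alpha\in\R,\ \beta\ge0 .
\end{equation}
Hence $\min_t x_t\le F_s(x)\le\max_t x_t$ and
$|F_s(x)-F_s(x')|\le\|x-x'\|_\infty$. The \emph{mirror} of a game structure is
obtained by exchanging the players. Its one-step operator is
$x\mapsto-F_s(-x)$.

\subsection{Objectives and the threshold problem}

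\head{Undiscounted objectives.}
A strategy maps finite histories of states and actions to distributions over
actions. Player~1 maximizes the expected payoff and player~2 minimizes it. For
the first three objectives below, the payoff is $1$ if the stated event occurs
and $0$ otherwise.
\begin{compactitem}
\item \emph{Reachability:} a given set of states is visited.
\item \emph{Safety:} a given set of states is never visited.
\item \emph{Parity:} states have priorities in $\{0,\dots,d-1\}$, and the least
priority seen infinitely often is even.
\item \emph{Limit-average:} states have rational rewards $r_s$, and the payoff
of $s_0s_1\dots$ is $\liminf_{T}\frac1T\sum_{i<T}r_{s_i}$.
\end{compactitem}
All these games have values~\cite{Mar98}. Limit-average rewards that depend on
the actions can be put on intermediate states, with reward $0$ on the original
states. This halves the value, so state rewards lose no generality.

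\head{Discounted games.}
Here each state has a rational reward $r_s$ and a \emph{discount factor}
$\lambda_s\in(0,1]$. At each visit to $s$, the play stops with probability
$\lambda_s$ and pays $r_s$. By~\cite{Sha53}, the value vector is the unique
solution $v$ of
\begin{equation}\label{eq:disc}
v_s=\lambda_s r_s+(1-\lambda_s)F_s(v)\qquad(s\in S).
\end{equation}
The game is \emph{succinct} if each discount factor is given as
$\lambda_s=c_s2^{-n_s}$, with a rational $c_s\in(0,1]$ and an integer $n_s\ge0$
written in binary.

\head{Limit values.}
Suppose instead that each state has a reward and a \emph{rank} in
$\{1,\dots,d\}$, where $d\le|S|+1$. For $t\in(0,1]^d$, let $v^t$ solve
\eqref{eq:disc} when the states of rank $i$ have discount factor $t_i$. The
\emph{limit value}~\cite{ACSS24} is
\[
V(s)=\lim_{t_1\to0^+}\cdots\lim_{t_d\to0^+}v^t_s .
\]
It exists because a bounded semi-algebraic function has one-sided limits, and
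these are semi-algebraic in the remaining variables.

\head{The threshold problem.}
Fix a class of games and a relation ${\bowtie}\in\{<,\le,=,\ge,>\}$. Given a
game of the class, a state $s$ and a rational number $q$, the problem is to
decide whether the value of $s$ is $\bowtie q$.

\subsection{Known results}
We use four published results. Consider a game structure with two absorbing
states $\top$ and $\bot$. Call a real vector $z$ a \emph{fixed point} if
$z_\top=1$, $z_\bot=0$, and $z_s=F_s(z)$ for all $s$.

\begin{fact}[\cite{Eve57}]\label{f:fix}
The value vectors for the objectives ``reach $\top$'' and ``never reach $\bot$''
are fixed points.
\end{fact}

\begin{fact}[\cite{MN81}]\label{f:mn}
The limit-average value is the limit value for the same rewards with $d=1$.
\end{fact}

\begin{fact}[\cite{dAHM03,GZ05}; see also \cite{ACSS24}]\label{f:par}
The parity value is the limit value when each state of priority $p$ has rank
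$p+1$, and has reward $1$ if $p$ is even and $0$ if $p$ is odd.
\end{fact}

\begin{fact}[{\cite[Theorem~14.16]{BPR06}}]\label{f:qe}
Consider an existential formula over the reals with $k$ quantified and $h$ free
variables, whose polynomials have degree at most $3$ and integer coefficients of
bit-size at most $\tau$. It is equivalent to a quantifier-free formula whose
polynomials have degree $2^{O(k)}$ and integer coefficients of bit-size
$\tau2^{O(kh)}$.
\end{fact}

\section{The Purgatory Duel as a Biased Coin}
In this section we build a small duel that behaves like a coin with a prescribed
bias. We start with one matrix game, use it to analyse one side of the duel, and
then join the two sides.

\head{Gadgets.}
A \emph{gadget} is an acyclic game structure with an entry state and some
\emph{exits}. Real values at the exits determine values at all its states,
through the equations $z_s=F_s(z)$. The \emph{value of the gadget} is the value
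of its entry. By induction, it is monotone in the exit values, it is
$1$-Lipschitz in the maximum norm, and it commutes with the affine maps
in~\eqref{eq:affine}.

\subsection{Analysis of a matrix game}

\begin{lemma}\label{lem:matrix}
For $0<\gamma<2$, the matrix game
\[
\begin{pmatrix}\gamma/4&(\gamma-1)/2\\[2pt] 0&\gamma/4\end{pmatrix}
\]
has value $\gamma^2/8$, and each player has an optimal strategy that uses both
actions.
\end{lemma}

\begin{proof}
Let player~1 play $(\frac\gamma2,1-\frac\gamma2)$. The payoffs in the two
columns are
\[
\frac\gamma2\cdot\frac\gamma4=\frac{\gamma^2}{8}
\qquad\text{and}\qquad
\frac\gamma2\cdot\frac{\gamma-1}{2}+\Bigl(1-\frac\gamma2\Bigr)\frac\gamma4
=\frac{\gamma^2}{8}.
\]
If player~2 plays $(1-\frac\gamma2,\frac\gamma2)$, the same two expressions are
the payoffs in the second and the first row.
\end{proof}

\subsection{Purgatory with a prescribed exponent}

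We define gadgets $P_n$, for $n\ge0$, with exits $\st{Return}$, $\st{Win}$ and
$\st{Lose}$. They are chains built from two kinds of states, each of which has a
designated \emph{next} state.
\begin{compactitem}
\item A \emph{halving state} is a chance state. It moves to the next state or to
$\st{Return}$, with probability $\frac12$ each.
\item In a \emph{squaring state}, the players choose $a,b\in\{1,2\}$. If $a=b$,
the play moves to the next state with probability $\frac14$ and to $\st{Return}$
otherwise. If $a>b$, it moves to $\st{Return}$. If $a<b$, it moves to the next
state or to $\st{Lose}$, with probability $\frac12$ each.
\end{compactitem}
In the original Purgatory, the three cases lead with certainty to the next
state, to the start, and to a loss.

The gadget $P_0$ is a single state that moves to $\st{Win}$, and we put $D_0=1$.
If $n\ge3$ is odd, $P_n$ is a squaring state whose next state is the entry of
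$P_{(n-3)/2}$, and $D_n=2D_{(n-3)/2}$. For every other $n\ge1$, $P_n$ is a
halving state whose next state is the entry of $P_{n-1}$, and $D_n=D_{n-1}$. Two
steps of this recursion at least halve $n$, so $P_n$ has $O(\log(n+2))$ states.
By induction, $1\le D_n\le n+1$. We write $P_n^*$ for the mirror of $P_n$.

\begin{lemma}\label{lem:side}
Let $x\in\R$, and let $u,w>0$ satisfy $\frac12<u/w<2$.
\begin{compactenum}
\item If $\st{Return},\st{Win},\st{Lose}$ have values $x$, $x+u$, $x-w$, then
$P_n$ has value $x+2^{-n}w\,(u/w)^{D_n}$.
\item If they have values $x$, $x-w$, $x+u$, then $P_n^*$ has value
$x-2^{-n}u\,(w/u)^{D_n}$.
\end{compactenum}
\end{lemma}

\begin{proof}
For item~1, subtract $x$ and divide by $w$, so that the exits have values $0$,
$u/w$ and $-1$. We show by induction that $P_n$ then has value
$\gamma_n=2^{-n}(u/w)^{D_n}$, and that $0<\gamma_n<2$. This is clear for $n=0$.
A halving state has value $\gamma_{n-1}/2=\gamma_n$. At a squaring state, put
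$n'=(n-3)/2$. The matrix is that of Lemma~\ref{lem:matrix} with
$\gamma=\gamma_{n'}$, so the value is
\[
\gamma_{n'}^2/8=2^{-2n'-3}(u/w)^{2D_{n'}}=\gamma_n .
\]
Both operations map the interval $(0,2)$ into itself.

For item~2, negate the exit values, apply item~1 with $u$ and $w$ exchanged, and
negate the result.
\end{proof}

\subsection{The duel}

Let $\lambda=c2^{-n}$ with a rational $c\in(0,1]$, and write $D=D_n$. The gadget
$\st{Duel}(c,n)$ has exits $\st{Return}$, $\st{High}$ and $\st{Low}$. It
contains
\begin{compactitem}
\item a copy of $P_n$ with $\st{Win}=\st{High}$ and $\st{Lose}=\st{Low}$, and
\item a copy of $P_n^*$ with $\st{Win}=\st{Low}$ and $\st{Lose}=\st{High}$.
\end{compactitem}
The copies share the exit $\st{Return}$. The entry is a chance state. It enters
each copy with probability $\frac{c}{2(2D-1)}$, and otherwise it moves to
$\st{Return}$.

Fix $y\in\R$, and give $\st{High}$ and $\st{Low}$ the values $y+\frac14$ and
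$y-\frac14$. Let $\Phi(x)$ be the value of the duel when $\st{Return}$ has value
$x$. A true coin that stops with probability $\lambda$ and then pays $y$ would
give $x+\lambda(y-x)$. We show that the duel does almost the same when $x$ is
close to $y$.

\begin{theorem}\label{thm:coin}
The function $\Phi$ is non-decreasing and has the following properties.
\begin{compactenum}
\item $\Phi(y)=y$.
\item If $0<\theta\le\frac12$ and $|x-y|\le\frac{\theta}{24(n+1)}$, then $\Phi$
is differentiable at $x$ and $|1-\Phi'(x)-\lambda|\le\theta\lambda$.
\item $\Phi(x)<x$ for all $x>y$, and $\Phi(x)>x$ for all $x<y$.
\end{compactenum}
\end{theorem}

\begin{proof}
Monotonicity holds for every gadget. Put $\xi=4(y-x)$. Then $\st{High}$ has
value $x+u$ and $\st{Low}$ has value $x-w$, where $u=(1+\xi)/4$ and
$w=(1-\xi)/4$. For $|\xi|<\frac13$, Lemma~\ref{lem:side} applies to both copies
and gives
\begin{equation}\label{eq:phi}
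\Phi(x)=x+\frac{\lambda}{8(2D-1)}\bigl(g(\xi)-g(-\xi)\bigr),
\qquad\text{where }g(\xi)=\frac{(1+\xi)^D}{(1-\xi)^{D-1}} .
\end{equation}
Taking $\xi=0$ proves item~1.

Let $\rho=(1+\xi)/(1-\xi)$. Then $g'(\xi)=D\rho^{D-1}+(D-1)\rho^{D}$. Since
$d\xi/dx=-4$, differentiating~\eqref{eq:phi} gives
\[
1-\Phi'(x)=\lambda\cdot
\frac{D(\rho^{D-1}+\rho^{-(D-1)})+(D-1)(\rho^{D}+\rho^{-D})}{2(2D-1)} .
\]
The fraction is a weighted average of powers $\rho^j$ with $|j|\le D$. Under the
hypothesis of item~2 we have $|\xi|\le\frac{\theta}{6D}\le\frac1{12}$. Hence
\[
|\ln\rho|\le\frac{2|\xi|}{1-|\xi|}\le3|\xi|\le\frac{\theta}{2D}.
\]
Each of these powers therefore lies in
$[e^{-\theta/2},e^{\theta/2}]\subseteq[1-\theta,1+\theta]$. This proves item~2.

Finally, $\Phi$ is $1$-Lipschitz, so $x-\Phi(x)$ is non-decreasing on all of
$\R$. It vanishes at $y$ and has a positive derivative there. This proves
item~3.
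\end{proof}

\section{Succinct Discounted Games: Simulation by Reachability}
In this section we place a duel in front of every state of a succinct discounted
game $G$ with rewards in $[-1,1]$. Let $k\ge0$ be an integer given in binary,
and put
\[
\bar n=\max_s n_s,\qquad \theta=2^{-k-1},\qquad
\ell=k+5+\lceil\log_2(\bar n+1)\rceil,\qquad \eta=2^{-\ell-2}.
\]
Then $\theta\le\frac12$, and for every state $s$ we have
\begin{equation}\label{eq:stake}
2\eta\le\frac{\theta}{32(\bar n+1)}\le\frac{\theta}{24(n_s+1)} .
\end{equation}

\head{The game $H$.}
The game has absorbing states $\top$ and $\bot$, and player~1 wants to reach
$\top$. Its other states are as follows.
\begin{compactenum}
\item \emph{The stake.} A chance state $\st{half}$ moves to $\top$ or $\bot$,
with probability $\frac12$ each. The state $\st{plus}$ is the entry of a copy of
$P_\ell$ whose exits $\st{Return},\st{Win},\st{Lose}$ are $\st{half},\top,\bot$.
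The state $\st{minus}$ is the entry of a copy of $P^*_\ell$ whose exits are
$\st{half},\bot,\top$, in the same order.
\item \emph{The prizes.} For each $s\in S$ there are chance states $s^+$ and
$s^-$. Both move to $\st{plus}$ with probability $\frac{1+r_s}4$ and to
$\st{minus}$ with probability $\frac{1-r_s}4$. With the remaining probability
$\frac12$, the state $s^+$ moves to $\top$ and the state $s^-$ moves to $\bot$.
\item \emph{The duels.} For each $s\in S$, the state $\bar s$ is the entry of a
copy of $\st{Duel}(c_s,n_s)$. Its exits $\st{Return},\st{High},\st{Low}$ are
$\hat s,s^+,s^-$.
\item \emph{The moves of $G$.} The state $\hat s$ has the actions of $s$. On
$(a,b)$ it moves to $\bar t$ with probability $\delta(s,a,b)(t)$.
\end{compactenum}
The gadgets have logarithmic size in $\ell$ and $n_s$, and $D_{n_s}\le n_s+1$.
Hence $H$ is an ordinary reachability game that can be written down in
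polynomial time.

\head{Proof overview.}
We work with an arbitrary fixed point $z$ of $H$. We first eliminate the gadgets
from its equations. We then show that $z_{\bar s}$ is within $\eta$ of
$\frac12$, where every duel is almost a coin. Finally we compare the equations
with~\eqref{eq:disc}. Write $\bar z=(z_{\bar s})_{s\in S}$ and
$y_s=\frac12+\eta r_s$. Let $\Phi_s$ be the function of Theorem~\ref{thm:coin}
for $\st{Duel}(c_s,n_s)$ and $y=y_s$. From now on $F_s$ denotes the operator
of~$G$.

\begin{lemma}\label{lem:eq}
Every fixed point $z$ of $H$ satisfies $\bar z_s=\Phi_s(F_s(\bar z))$ for all
$s\in S$, and $z$ is determined by $\bar z$.
\end{lemma}

\begin{proof}
We have $z_{\st{half}}=\frac12$. Lemma~\ref{lem:side} with $x=u=w=\frac12$ gives
$z_{\st{plus}}=\frac12+2\eta$ and $z_{\st{minus}}=\frac12-2\eta$. Therefore
$z_{s^+}=y_s+\frac14$ and $z_{s^-}=y_s-\frac14$. Also $z_{\hat s}=F_s(\bar z)$.
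These are the exit values of the duel with entry $\bar s$, which gives the
equation. All remaining states lie inside gadgets whose exit values are now
determined.
\end{proof}

\begin{lemma}\label{lem:range}
Let $I=[\frac12-\eta,\frac12+\eta]$. For every fixed point $z$ of $H$ and every
$s\in S$, both $\bar z_s$ and $F_s(\bar z)$ lie in $I$.
\end{lemma}

\begin{proof}
Let $M=\max_t\bar z_t$ be attained at $s$, and suppose that $M>\frac12+\eta$.
Then $M>y_s$. By Lemma~\ref{lem:eq}, the monotonicity of $\Phi_s$, and
Theorem~\ref{thm:coin}(3),
\[
M=\Phi_s(F_s(\bar z))\le\Phi_s(M)<M ,
\]
a contradiction. The same argument at a minimum gives
$\min_t\bar z_t\ge\frac12-\eta$. Each $F_s(\bar z)$ lies between the minimum and
the maximum.
\end{proof}

Since $y_s\in I$, the bound~\eqref{eq:stake} and Theorem~\ref{thm:coin}(2) give
\begin{equation}\label{eq:slope}
|1-\Phi_s'(x)-\lambda_s|\le\theta\lambda_s\qquad\text{for all }x\in I .
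\end{equation}

\begin{lemma}\label{lem:unique}
The game $H$ has exactly one fixed point.
\end{lemma}

\begin{proof}
A fixed point exists by Fact~\ref{f:fix}. Let $z$ and $z'$ be fixed points. By
\eqref{eq:slope} and monotonicity, $0\le\Phi_s'\le1-\lambda_s/2$ on $I$.
Lemmas~\ref{lem:eq} and~\ref{lem:range} then give
$\|\bar z-\bar z'\|_\infty\le(1-\min_s\lambda_s/2)\,\|\bar z-\bar z'\|_\infty$.
So $\bar z=\bar z'$, and hence $z=z'$.
\end{proof}

We can now prove that $H$ simulates $G$.

\begin{theorem}\label{thm:sim}
Let $G$ be a succinct discounted game with rewards in $[-1,1]$ and value vector
$v$, and let $k\ge0$ be given in binary. The reachability game $H$ and the
exponent of $\eta$ are computable in polynomial time, and
\[
\Bigl|\val(H,\bar s)-\tfrac12-\eta\,v_s\Bigr|\le\eta\,2^{-k}
\qquad\text{for all }s\in S .
\]
The values of $H$ are the same for the objectives ``reach $\top$'' and ``never
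reach $\bot$''.
\end{theorem}

\begin{proof}
By Fact~\ref{f:fix} and Lemma~\ref{lem:unique}, both value vectors equal the
unique fixed point $z$. Put $v'_s=(\bar z_s-\frac12)/\eta$. By
Lemma~\ref{lem:range}, $v'\in[-1,1]^S$. By~\eqref{eq:affine}, the number
$x_s=F_s(\bar z)$ equals $\frac12+\eta F_s(v')$.

Apply the mean value theorem to $\Phi_s(x)-x$ between $x_s$ and $y_s$, using
$\Phi_s(y_s)=y_s$ and~\eqref{eq:slope}. We obtain a number $\lambda'_s$ with
\[
\bar z_s=\Phi_s(x_s)=x_s+\lambda'_s(y_s-x_s)
\qquad\text{and}\qquad|\lambda'_s-\lambda_s|\le\theta\lambda_s .
\]
(If $x_s=y_s$, take $\lambda'_s=\lambda_s$.) Subtracting $\frac12$ and dividing
by $\eta$ gives $v'_s=\lambda'_sr_s+(1-\lambda'_s)F_s(v')$. Together
with~\eqref{eq:disc} this yields
\[
v'_s-v_s=(1-\lambda_s)\bigl(F_s(v')-F_s(v)\bigr)
+(\lambda'_s-\lambda_s)\bigl(r_s-F_s(v')\bigr).
\]
Let $\Delta=\|v'-v\|_\infty$ be attained at $s$. Since $|r_s-F_s(v')|\le2$, we
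get $\Delta\le(1-\lambda_s)\Delta+2\theta\lambda_s$. Hence
$\Delta\le2\theta=2^{-k}$.
\end{proof}

\section{Limit-Average and Parity Games: Reduction to Reachability}
\label{sec:limit}
In this section we replace limits by succinct discount factors and then apply
Theorem~\ref{thm:sim}. We first treat the values and then the exact threshold
problem.

\subsection{Explicit discount factors}

\head{Eventual properties.}
A property of $t_1,\dots,t_h$ holds \emph{eventually} if it holds for all
sufficiently small $t_1>0$, all sufficiently small $t_2>0$ (depending on $t_1$),
and so on. For $h=0$ this just means that it holds. If finitely many properties
hold eventually, so does their conjunction, and it then holds at some point. By
the definition of the limit value, for each $\eps>0$ we eventually have
$|v^t_s-V(s)|<\eps$. For an integer $K\ge2$, put $t_i^*=2^{-K^i}$.

\begin{lemma}\label{lem:sign}
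Let $p\in\mathbb Z[t_1,\dots,t_h]$ have degree less than $K$, and let the
absolute values of its coefficients sum to less than $2^K$. There is a sign
$\sigma\in\{-1,0,1\}$ such that, for every $j\in\{0,\dots,h\}$, the polynomial
$p(t_1^*,\dots,t_j^*,t_{j+1},\dots,t_h)$ eventually has sign $\sigma$.
\end{lemma}

\begin{proof}
We may assume $p\ne0$. Order monomials by the exponent of the last variable,
then by that of the one before it, and so on. A non-zero real polynomial
eventually has the sign of the coefficient of its least monomial. To see this,
divide by the largest possible power of the last variable, let that variable
tend to $0$, and use induction.

Let $\sigma$ be the sign of the coefficient of the least monomial of $p$. View
$p$ as a polynomial in $t_{j+1},\dots,t_h$, and let
$f\in\mathbb Z[t_1,\dots,t_j]$ be the coefficient of its least monomial. It
suffices to show that $f(t^*_1,\dots,t^*_j)$ has sign $\sigma$. At this point a
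monomial with exponents $\alpha_1,\dots,\alpha_j$ equals $2^{-KN}$, where
$N=\sum_i\alpha_iK^{i-1}$. Since all $\alpha_i<K$, the integers $N$ are distinct
and are ordered like the monomials. Let $N_0$ be the least one that occurs in
$f$. Its term has sign $\sigma$ and absolute value at least $2^{-KN_0}$. The
other terms together have absolute value less than
$2^K\cdot2^{-K(N_0+1)}=2^{-KN_0}$.
\end{proof}

\begin{lemma}\label{lem:transfer}
There is an absolute integer constant $C$ with the following property. Let
$\varphi(t_1,\dots,t_h)$ be an existential formula of binary length at most $L$,
with integer polynomials of degree at most $3$, and let $K\ge2^{CL^2}$. If
$\varphi$ holds eventually, then so does
$\varphi(t^*_1,\dots,t^*_j,t_{j+1},\dots,t_h)$ for every $j$. In particular,
$\varphi(t^*_1,\dots,t_h^*)$ holds.
\end{lemma}

\begin{proof}
By Fact~\ref{f:qe}, the truth of $\varphi$ depends only on the signs of finitely
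many integer polynomials of degree $2^{O(L)}$ and bit-size $2^{O(L^2)}$. Each
has $2^{O(L^2)}$ monomials. For a suitable $C$ they all satisfy the hypothesis
of Lemma~\ref{lem:sign}. So their vector of signs is eventually constant, and
this constant vector does not depend on $j$. The case $j=0$ shows that it makes
$\varphi$ true.
\end{proof}

\head{Formulas for discounted values.}
A vector $v$ solves~\eqref{eq:disc} if and only if, for every $s$, there are
distributions $\sigma_s$ and $\tau_s$ on the actions such that, for all actions
$a'$ and $b'$,
\[
\lambda_sr_s+(1-\lambda_s)\sum_b\tau_s(b)A^s[v]_{a'b}\ \le\ v_s\ \le\
\lambda_sr_s+(1-\lambda_s)\sum_a\sigma_s(a)A^s[v]_{ab'} .
\]
After clearing denominators, this is an existential formula of polynomial length
and degree at most $3$, in which the $\lambda_s$ may be variables. A succinct
constant $c2^{-n}$ is defined by $O(\log(n+2))$ further quadratic equations,
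through repeated squaring. Thus Lemma~\ref{lem:transfer} applies to statements
about discounted values, with $L$ polynomial. For $K=2^{CL^2}$, the exponents
$K^i$ have polynomially many bits, so the $t_i^*$ are succinct discount factors
of polynomial size.

\begin{theorem}\label{thm:values}
Let $V$ be the vector of values of a parity game, or the vector of limit-average
or limit values of a game with rewards in $[-1,1]$. Given the game and $k\ge0$
in binary, we can compute in polynomial time a reachability game $H$, states
$\bar s$ of $H$, and the exponent of a power of two $\eta$, such that
\[
\Bigl|\val(H,\bar s)-\tfrac12-\eta\,V(s)\Bigr|\le\eta\,2^{-k}
\qquad\text{for all }s\in S .
\]
\end{theorem}

\begin{proof}
By Facts~\ref{f:mn} and~\ref{f:par} it suffices to treat limit values. Take the
variables $\eps,t_1,\dots,t_d,t'_1,\dots,t'_d$, in this order. The statement
$\|v^t-v^{t'}\|_\infty<\eps$ holds eventually, since both vectors are eventually
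within $\eps/2$ of $V$. Apply Lemma~\ref{lem:transfer} with
$K=\max\{k+1,2^{CL^2}\}$ and $j=d+1$. With
$\mu=(2^{-K^2},\dots,2^{-K^{d+1}})$, we get that
$\|v^\mu-v^{t'}\|_\infty<2^{-K}$ eventually in $t'$. Hence
$\|v^\mu-V\|_\infty\le2^{-K}\le2^{-k-1}$. Now apply Theorem~\ref{thm:sim}, with
$k+1$ in place of $k$, to the game with discount factors $\mu$.
\end{proof}

\subsection{The threshold problem}

To decide an exact comparison we must also handle values that equal the
threshold. A \emph{gap instance} is a succinct discounted game with rewards in
$[-1,1]$, together with a state $s^*$ and an integer $k\ge0$ in binary, such
that $|v_{s^*}|>2^{-k}$. It is \emph{positive} if $v_{s^*}>0$. Exchanging the
players and negating the rewards negates all values. We call the result the
\emph{opposite} gap instance.

\begin{lemma}\label{lem:gap}
Consider the threshold problem, with any of the five relations, for
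reachability, safety, parity or limit-average objectives, for limit values, or
for succinct discounted games. Every instance can be mapped in polynomial time
to a gap instance that is positive exactly when the answer is yes.
\end{lemma}

\begin{proof}
Reachability and safety become limit-average objectives once the given set of
states is made absorbing. By Facts~\ref{f:mn} and~\ref{f:par}, it remains to
treat limit values and succinct discounted games. We regard the latter as the
case $d=0$, in which all discount factors are constants and $v^t=V$ is the value
vector. Replace each reward $r_s$ by $(r_s-q)/R$, where $R=1+\max_s|r_s-q|$.
By~\eqref{eq:affine} the values change in the same way. So we may assume that
the rewards lie in $[-1,1]$ and that the question is whether $V(s)\bowtie0$.

\smallskip\noindent{\em The relations $\ge$ and $>$.}
Let $\beta=1$ for $\ge$, and $\beta=-1$ for $>$. Add a new chance state $s^*$
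that moves to $s$. Give it reward $\beta$ and a variable discount factor $t_0$.
Its value is
\[
W=t_0\beta+(1-t_0)v^t_s .
\]
For all small $t_0>0$, the number $t_0\beta+(1-t_0)V(s)$ is positive if the
answer is yes, and negative if the answer is no. For each such $t_0$, the number
$W$ eventually has the same sign. Add one more variable $t_{d+1}$, and order the
variables as $t_0,t_1,\dots,t_{d+1}$. Then $W>t_{d+1}$ holds eventually if the
answer is yes, and $W<-t_{d+1}$ holds eventually if the answer is no.

Let $L$ bound the lengths of the formulas for both statements, and put
$K=2^{CL^2}$. By Lemma~\ref{lem:transfer}, whichever statement holds eventually
also holds at $t_i=2^{-K^{i+1}}$, $i=0,\dots,d+1$. These discount factors, the
state $s^*$ and $k=K^{d+2}$ form the required gap instance.

\smallskip\noindent{\em The relations $<$ and $\le$.}
Take the opposite of the instance for $\ge$ and for $>$, respectively.

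\smallskip\noindent{\em The relation $=$.}
Take disjoint copies of the instances for $\ge$ and $\le$, with values $W_1,W_2$
and integers $k_1,k_2$. Add a state with reward $0$ and discount factor
$\frac12$, in which player~2 chooses between their distinguished states. Its
value is $\frac12\min\{W_1,W_2\}$. This is positive exactly when both answers
are yes, and $k=1+\max\{k_1,k_2\}$ gives the gap.
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:main}
The threshold problems for concurrent stochastic games with reachability,
safety, parity and limit-average objectives, for limit values, and for succinct
discounted games, each with any of the relations $<,\le,=,\ge,>$, are all
equivalent under polynomial-time many-one reductions.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gap}, it suffices to reduce the question whether a gap
instance is positive to each of these problems. Apply Theorem~\ref{thm:sim} to
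the gap instance and its integer $k$. Since $|v_{s^*}|>2^{-k}$, the number
$\val(H,\overline{s^*})-\frac12$ is non-zero and has the sign of $v_{s^*}$.

So $H$ with threshold $\frac12$ serves for the relations $\ge$ and $>$. The game
built from the opposite instance serves for $\le$ and $<$. For $=$, add a state
in which player~2 chooses between $\overline{s^*}$ and $\st{half}$. Its value
equals $\frac12$ exactly when the instance is positive.

These are reachability games. By Theorem~\ref{thm:sim}, they have the same
values for the safety objective ``never reach $\bot$''. As $\top$ is absorbing,
reaching $\top$ is the parity objective with priority $0$ at $\top$ and $1$
elsewhere. It is also the limit-average objective with reward $1$ at $\top$ and
$0$ elsewhere, whose value is a limit value by Fact~\ref{f:mn}.

For succinct discounted games, use the gap instance or its opposite, with
threshold $0$. For $=$, add a state in which player~2 chooses between $s^*$ and
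a new absorbing state. Give both new states reward $0$ and discount factor
$\frac12$. The value of the first is $\frac12\min\{v_{s^*},0\}$, which is $0$
exactly when the instance is positive.
\end{proof}

\section{Discussion and Conclusion}
We comment on the construction and then say what remains open.

\subsection{Aspects of the construction}

\begin{remark}[The role of the mirror]
With only the side $P_n$, formula~\eqref{eq:phi} would give player~1 a gain of
$\lambda/(8(2D-1))$ per round at $x=y$. The rewards of $G$ contribute at most
about $2\eta\lambda$ per round, so this gain would hide them. The mirror removes
the constant term and adds to the linear term. The symmetry that fixes the value
$\frac12$ in~\cite{CHI15} is thus also what turns the duel into a coin.
\end{remark}

\begin{remark}[Strategies in the simulating game]
The reachability player has an optimal stationary strategy in $H$, which is not
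true of reachability games in general. Let $z$ be the fixed point. Let player~1
play optimally in each matrix game defined by $z$, using the strategy of
Lemma~\ref{lem:matrix} in the copies of $P_n$. Then each visit to a state
$\bar s$ leads to $s^+$ with a probability that is bounded away from $0$,
whatever player~2 does. Every cycle outside $\{\top,\bot\}$ contains such a
state, so $\top$ or $\bot$ is reached almost surely. Since $z$ is a bounded
submartingale along the play, $\top$ is reached with probability at least the
value.
\end{remark}

\begin{remark}[Classes in between]
B\"uchi and co-B\"uchi games lie between reachability and parity games, and
Everett's recursive games lie between reachability and limit-average games.
Theorem~\ref{thm:main} therefore covers them too.
\end{remark}

\subsection{Concluding remarks}
We have shown that comparing the exact value with a threshold is no harder for
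limit-average and parity objectives than for reachability. This extends the
turn-based reductions to concurrent games. One part of the turn-based picture
of~\cite{AM09} is not obtained here. We do not reduce reachability to discounted
games whose discount factor is an ordinary binary fraction, and our games do not
stop under all strategies. It would be interesting to know whether that
reduction exists. It also remains to locate the single problem of
Theorem~\ref{thm:main} between the lower and upper bounds of~\cite{AC26}.

\end{document}
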